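\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Ergodicity of the fiber lay down process]{An elementary proof of geometric ergodicity for the fiber lay down process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kolb, Savov and W\"ubker that the fiber lay down process on a conveyor belt at rest is geometrically ergodic, under their original assumptions. The return to compact sets follows from one identity for an explicit Lyapunov function. The overlap of transition probabilities follows from perturbing a circular motion and applying Banach's fixed point theorem. Neither hypoellipticity nor the recurrence theory of Markov processes is needed.
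\end{abstract}
\maketitle

\section{Introduction and Notation}
Nonwoven textiles are produced by letting polymer fibers fall through turbulent air onto a belt. In the model of \cite{GKMW07}, a deposited fiber is a planar curve $\xi_t$ of unit speed, whose direction $\alpha_t$ is steered by a potential $\varphi$ and disturbed by noise:
\begin{equation}\label{e:SDE}
d\xi_t=\tau(\alpha_t)\,dt,\qquad
d\alpha_t=\sigma\,dB_t+h(\xi_t,\alpha_t)\,dt,\qquad
h(\xi,\alpha)=-\nabla\varphi(\xi)\cdot\tau(\alpha)^\perp .
\end{equation}
Here $\sigma>0$, $B$ is a standard real Brownian motion, $\tau(\alpha)=(\cos\alpha,\sin\alpha)^\top$ and $\tau^\perp=\tau'$. The process $X_t=(\xi_t,\alpha_t)$ lives on $S=\mathbb{R}^2\times\mathbb{S}_1$, where $\mathbb{S}_1=\mathbb{R}/2\pi\mathbb{Z}$. We write $P_t$ for its transition kernels. Its generator and, when $N=\int_Se^{-\varphi}\,d\xi\,d\alpha$ is finite, its equilibrium are
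\begin{displaymath}
L=\frac{\sigma^2}{2}\partial_\alpha^2+\tau(\alpha)\cdot\nabla_\xi+h\,\partial_\alpha,
\qquad
\mu(d\xi,d\alpha)=\frac1N e^{-\varphi(\xi)}\,d\xi\,d\alpha .
\end{displaymath}
We denote by $D_r$ the closed disc of radius $r$ about the origin and by $|E|$ the area of a set $E\subset\mathbb{R}^2$, and we put $\|\nu-\nu'\|_{TV}=\sup_A|\nu(A)-\nu'(A)|$.

Grothaus and Klar \cite{GK08} obtained a rate of convergence for time averages of $X$. Kolb, Savov and W\"ubker \cite[Theorem 3.2]{KSW11} then showed that
\begin{equation}\label{e:goal}
\|P_t(x,\cdot)-\mu\|_{TV}\le M(x)\,e^{-vt}\qquad(x\in S,\ t>0)
\end{equation}
for some $v>0$ and some finite function $M$, whenever $\varphi\in C^2(\mathbb{R}^2)$ is radial outside a disc and $\varphi'(r)-1/r\ge c>0$ for large $r$. Their proof has two long parts. Compact sets are shown to be small by means of H\"ormander's theorem, the strong Feller property, irreducibility and Harris recurrence. Return times are estimated by coupling the angle to a comparison process, whose cycles define a random walk with negative drift. The theory of \cite{DMT95} then yields \eqref{e:goal}.

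The later proofs known to us need other hypotheses. The paper \cite{KSW13} allows the belt to move and uses an explicit Lyapunov function, together with hypoellipticity and the strong Feller property. As reported in \cite[Remark 1.2]{BHM17}, it assumes $|\nabla\varphi|\to\infty$, $|\nabla\varphi|/\varphi\to0$ and $|\nabla^2\varphi|/|\nabla\varphi|\to0$ at infinity. This excludes potentials of linear or exponential growth. The hypocoercivity method \cite{DKMS13,BHM17} gives explicit rates for initial densities in a weighted $L^2$ space. It rests on a Poincar\'e inequality, a weighted elliptic estimate and the bound $|\nabla^2\varphi|\le C(1+|\nabla\varphi|)$, which fails for instance if $\varphi'(r)=2+\sin(r^2)$ for large $r$. All these potentials are covered by \cite{KSW11}.

In this note we prove \eqref{e:goal} under exactly the hypotheses of \cite{KSW11}, with $M(\xi,\alpha)=Ce^{a|\xi|}$. Each of the two long parts is replaced by a computation.
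\begin{itemize}
\item If $\beta$ is the angle between $\xi$ and $\tau(\alpha)$, then $e^{a|\xi|}/(1-\varepsilon\cos\beta)$ is a Lyapunov function. Only the lower bound on $\varphi'$ enters.
\item For a small two-parameter perturbation of the circular motion $\alpha_t=t$, the final angle is independent of the parameter, and the final position is almost a dilation of it. This gives irreducibility and smoothing in a single step.
\end{itemize}
Apart from It\^o's formula, we use only the textbook facts listed in the Appendix.

The contribution lies in these two explicit choices; the principles behind them are known. Lyapunov functions were applied to this model in \cite{KSW13}, and exponential weights with a direction-dependent correction appear for run and tumble equations in \cite{MW17,EY21}. Deriving regularity or minorization from finite-dimensional families of controls is the method of \cite{AKSS07,Sh17}; see \cite{Ch26} for a recent general criterion. Girsanov's theorem is used to remove the potential in \cite{KSW11}, following \cite{Wu01}, and it is a standard means of proving overlap of transition probabilities \cite{Ku18}. Our final contraction step is the proof of Harris' theorem by Hairer and Mattingly \cite{HM11}, with the two-point notion of small set used in \cite{HMS11}. We include it since it takes only a few lines.

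Section 2 constructs the process, shows that $\mu$ is invariant and proves the overlap estimate, all for an arbitrary $C^2$ potential. Section 3 states and proves the main theorem.

\section{First Properties of the Process}
We begin by solving \eqref{e:SDE} path by path, which also gives the invariant measure.

\begin{proposition}\label{p:flow}
Let $\varphi\in C^2(\mathbb{R}^2)$. For every initial point, \eqref{e:SDE} has a global solution, which is unique pathwise and in law and is a Markov process. The measure $e^{-\varphi}\,d\xi\,d\alpha$ is invariant.
\end{proposition}
\begin{proof}
Let $Y=(\tau,h)$, a $C^1$ vector field on $S$. For a fixed Brownian path, the substitution $\gamma_t=\alpha_t-\sigma B_t$ turns \eqref{e:SDE} into the ordinary differential equation
\begin{displaymath}
(\dot\xi_t,\dot\gamma_t)=Y(\xi_t,\gamma_t+\sigma B_t).
\end{displaymath}
Its solutions are unique, and they exist forwards and backwards for all times because $|\dot\xi_t|=1$ and $\mathbb{S}_1$ is compact. Thus $X_t$ is a continuous function of $X_0$ and $(B_s)_{s\le t}$. This gives existence and uniqueness, and the Markov property follows from the independence of the increments of $B$.

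Since $\partial_\alpha h=\nabla\varphi\cdot\tau$, we have
\begin{displaymath}
\operatorname{div}(e^{-\varphi}Y)=e^{-\varphi}\bigl(-\nabla\varphi\cdot\tau+\partial_\alpha h\bigr)=0,
\end{displaymath}
and this remains true after any shift of the angle. By Liouville's theorem, the flow of the differential equation preserves $e^{-\varphi}\,d\xi\,d\gamma$. So does the rotation $\gamma\mapsto\gamma+\sigma B_t$. Hence $X_0\mapsto X_t$ preserves this measure for every Brownian path, and it remains to take expectations.
\end{proof}

\subsection{Overlap of Transition Probabilities}
Put
\begin{displaymath}
\delta=\tfrac1{200},\qquad U=D_{10\delta},\qquad g(t)=\tau(t)^\perp-\tau(0)^\perp .
\end{displaymath}
Then $|g|\le2$, $|g'|=1$, and $g$ vanishes on $2\pi\mathbb{Z}$. Throughout this subsection we fix
\begin{equation}\label{e:T}
\ell\ge1\qquad\text{and}\qquad T\in2\pi\mathbb{N}\ \text{ with }\ T\ge\pi\ell/\delta .
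\end{equation}
The first step is deterministic.

\begin{lemma}\label{l:steer}
Let $\xi_0\in D_\ell$, let $w:[0,T]\to\mathbb{R}$ be continuous with $\int_0^T|w_t|\,dt\le\delta T$, and put
\begin{displaymath}
F(z)=\xi_0+\int_0^T\tau\bigl(t+w_t+z\cdot g(t)\bigr)\,dt,\qquad z\in U.
\end{displaymath}
Then $|F^{-1}(E)|\ge T^{-2}|E|$ for every Borel set $E\subset D_1$.
\end{lemma}
\begin{proof}
The derivative of $F$ is $F'(z)=\int_0^T\tau(t+w_t+z\cdot g(t))^\perp g(t)^\top dt$. As $T$ is a multiple of $2\pi$,
\begin{displaymath}
\int_0^T\tau(t)\,dt=0,\qquad\int_0^T\tau(t)^\perp g(t)^\top dt=\frac T2\,I .
\end{displaymath}
Both $\tau$ and $\tau^\perp$ are $1$-Lipschitz. Therefore $|F(0)|\le\ell+\delta T$, and in operator norm
\begin{equation}\label{e:dilation}
\Bigl\|F'(z)-\frac T2 I\Bigr\|\le\int_0^T2\bigl(|w_t|+2|z|\bigr)\,dt\le42\,\delta T\le\frac T4\qquad(z\in U).
\end{equation}
Given $y\in D_1$, let $H(z)=z+\frac2T(y-F(z))$. By \eqref{e:dilation} this map is $\frac12$-Lipschitz on $U$, and by \eqref{e:T} we have $|H(0)|\le4\ell/T+2\delta\le5\delta$. So $H$ is a contraction of $U$ into itself, and its fixed point solves $F(z)=y$.

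It follows that $F$ maps $F^{-1}(E)$ onto $E$. By \eqref{e:dilation}, $F$ is $T$-Lipschitz, so $|E|\le T^2|F^{-1}(E)|$.
\end{proof}

\begin{proposition}\label{p:overlap}
Let $\varphi\in C^2(\mathbb{R}^2)$ and let $\ell,T$ satisfy \eqref{e:T}. There is $\eta\in(0,1]$ such that
\begin{displaymath}
\|P_T(x,\cdot)-P_T(x',\cdot)\|_{TV}\le1-\eta\qquad\text{for all }x,x'\in D_\ell\times\mathbb{S}_1 .
\end{displaymath}
\end{proposition}
\begin{proof}
Let $x=(\xi_0,\alpha_0)$ with $\xi_0\in D_\ell$ and $\alpha_0\in[-\pi,\pi]$. For $z\in U$ define a process $X^z=(\xi^z,\alpha^z)$ by
\begin{displaymath}
w_t=\alpha_0(1-t)^++\sigma B_t,\qquad
\alpha^z_t=t+w_t+z\cdot g(t),\qquad
\xi^z_t=\xi_0+\int_0^t\tau(\alpha^z_s)\,ds .
\end{displaymath}
As points of $S$, we have $X_0^z=x$ and $X^z_T=(F(z),\sigma B_T)$, with $F$ as in Lemma \ref{l:steer}.

\textit{Step 1: Averaging over $z$.} The event $G=\{\sup_{t\le T}|\sigma B_t|\le\delta/2\}$ has positive probability, and on it $\int_0^T|w_t|\,dt\le\pi/2+\delta T/2\le\delta T$. Let $A\subset S$ be a Borel set. For each path in $G$, apply Lemma \ref{l:steer} to $E=\{y\in D_1\mid(y,\sigma B_T)\in A\}$. By Fubini's theorem,
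\begin{equation}\label{e:average}
\int_U\mathbb{P}(X^z_T\in A)\,dz\ \ge\ m(A):=T^{-2}\,\mathbb{E}\Bigl[\mathbf{1}_G\int_{D_1}\mathbf{1}_A(y,\sigma B_T)\,dy\Bigr].
\end{equation}
The measure $m$ does not depend on $x$, and $0<m(S)\le1$.

\textit{Step 2: Changing the drift.} We have $d\alpha^z_t=\sigma\,dB_t+k_t\,dt$ with $k$ deterministic and $|k_t|\le\pi+2$. Moreover $|\xi_t^z|\le\ell+T$ for $t\le T$. Hence $u_t=(h(X^z_t)-k_t)/\sigma$ is bounded on $[0,T]$ by a constant $\Lambda$ that does not depend on $x$ or $z$. Let
\begin{displaymath}
Z=\exp\Bigl(\int_0^Tu_t\,dB_t-\frac12\int_0^Tu_t^2\,dt\Bigr).
\end{displaymath}
By Girsanov's theorem, under $Z\,d\mathbb{P}$ the process $X^z$ solves \eqref{e:SDE} with the Brownian motion $B_t-\int_0^tu_s\,ds$. Thus $P_T(x,A)=\mathbb{E}[Z\mathbf{1}_A(X^z_T)]$. Also $\mathbb{E}[Z^{-1}]\le e^{\Lambda^2T}$, because $Z^{-1}$ is the stochastic exponential of $-\int u\,dB$ multiplied by $\exp(\int_0^Tu_t^2\,dt)$. The Cauchy--Schwarz inequality gives
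\begin{displaymath}
\mathbb{P}(X_T^z\in A)^2\le\mathbb{E}[Z^{-1}]\;\mathbb{E}[Z\mathbf{1}_A(X_T^z)]\le e^{\Lambda^2T}P_T(x,A).
\end{displaymath}
Since $|U|\le1$, inserting this in \eqref{e:average} yields $P_T(x,A)\ge e^{-\Lambda^2T}m(A)^2$. We apply this bound to the pairs $(x,A^c)$ and $(x',A)$ and obtain, for every $A$,
\begin{displaymath}
1-P_T(x,A)+P_T(x',A)\ge e^{-\Lambda^2T}\bigl(m(A^c)^2+m(A)^2\bigr)\ge\tfrac12e^{-\Lambda^2T}m(S)^2=:\eta.\qedhere
\end{displaymath}
\end{proof}

\section{Geometric Ergodicity}
From now on $\varphi$ is \textit{eventually radial}, meaning that outside some disc it depends only on $r=|\xi|$. There we write $b(r)=\varphi'(r)$. The confinement condition of \cite{KSW11} is the following.
\begin{itemize}
\item[\textbf{A)}] For some $c>0$ and $R>0$, one has $b(r)-1/r\ge c$ whenever $r\ge R$.
\end{itemize}
We take $R$ so large that $\varphi$ is radial on $\{r\ge R\}$. Write $\xi=r\tau(\psi)$ and $\beta=\alpha-\psi$. Then $\dot r=\cos\beta$ and $\dot\psi=r^{-1}\sin\beta$, while $h=b(r)\sin\beta$ for $r\ge R$. So on functions of $(r,\beta)$ the generator acts as
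\begin{equation}\label{e:polar}
L=\cos\beta\,\partial_r+\Bigl(b(r)-\frac1r\Bigr)\sin\beta\,\partial_\beta+\frac{\sigma^2}2\partial_\beta^2\qquad(r\ge R).
\end{equation}
Set
\begin{displaymath}
a=\min\Bigl(\frac{\sigma^2}4,\frac c5\Bigr),\qquad\varepsilon=\frac{2a}{\sigma^2}\le\frac12,\qquad\lambda=\frac{\varepsilon a}2,
\end{displaymath}
and fix any smooth function $V:S\to(0,\infty)$ with
\begin{equation}\label{e:V}
V=\frac{e^{ar}}{1-\varepsilon\cos\beta}\qquad\text{for }r\ge R .
\end{equation}
The ratio $V/e^{a|\xi|}$ is bounded away from $0$ and $\infty$. By A), $\varphi(\xi)-c|\xi|$ is bounded below. As $a<c$, it follows that $N<\infty$ and $\int V\,d\mu<\infty$.

\begin{proposition}\label{p:lyapunov}
Let $\varphi\in C^2(\mathbb{R}^2)$ be eventually radial and satisfy A). There is $K>0$ such that $P_tV\le e^{-\lambda t}V+K$ for all $t\ge0$.
\end{proposition}

The proof is given in Section \ref{s:lyapunov}. We first deduce the main result.

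\begin{theorem}\label{t:main}
Let $\varphi\in C^2(\mathbb{R}^2)$ be eventually radial and satisfy A). There are $C,v>0$ such that for all $x=(\xi_0,\alpha_0)\in S$ and $t\ge0$,
\begin{displaymath}
\|P_t(x,\cdot)-\mu\|_{TV}\le Ce^{a|\xi_0|}e^{-vt}.
\end{displaymath}
More generally, the same bound holds for $|P_tf(x)-\int f\,d\mu|$ whenever $f$ is measurable and $|f(\xi,\alpha)|\le e^{a|\xi|}$. That is, $P_t$ has a spectral gap in the supremum norm with weight $e^{a|\xi|}$.
\end{theorem}
\begin{proof}
Choose $\ell\ge1$ with $\{V\le16K\}\subset D_\ell\times\mathbb{S}_1$, and then $T$ as in \eqref{e:T} with $e^{-\lambda T}\le1/4$. Take $\eta$ from Proposition \ref{p:overlap}, and put $\kappa=\eta/(4K)$ and $W=W(x,x')=V(x)+V(x')$. For all $x,x'\in S$,
\begin{equation}\label{e:TV}
\|P_T(x,\cdot)-P_T(x',\cdot)\|_{TV}\le1-\eta+\kappa W/4 .
\end{equation}
Indeed, if $W\le16K$ this follows from Proposition \ref{p:overlap}, and otherwise the right side exceeds $1$.

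For measurable $f$ let $[f]=\sup_{x,x'}|f(x)-f(x')|/(1+\kappa W)$. Suppose $[f]\le1$, and let $(\zeta,\zeta')$ be a maximal coupling of $P_T(x,\cdot)$ and $P_T(x',\cdot)$. By \eqref{e:TV} and Proposition \ref{p:lyapunov},
\begin{align*}
|P_Tf(x)-P_Tf(x')|&\le\mathbb{P}(\zeta\ne\zeta')+\kappa\,\mathbb{E}\bigl[V(\zeta)+V(\zeta')\bigr]\\
&\le1-\eta+\kappa W/4+\kappa\,(W/4+2K)\\
&=1-\eta/2+\kappa W/2\ \le\ (1-\eta/2)(1+\kappa W).
\end{align*}
By homogeneity, $[P_Tf]\le e^{-vT}[f]$ for all $f$ with $[f]<\infty$, where $v>0$ is defined by $e^{-vT}=1-\eta/2$.

Now let $|f|\le V$ and $t=nT+s$ with $0\le s<T$. Then $|P_sf|\le V+K$ and $2K\le1/\kappa$, so $[P_sf]\le1/\kappa$. Applying the contraction $n$ times and using $e^{-vnT}\le2e^{-vt}$, we get
\begin{equation}\label{e:twopoint}
|P_tf(x)-P_tf(x')|\le2e^{-vt}\bigl(\kappa^{-1}+V(x)+V(x')\bigr).
\end{equation}
Integrate in $x'$ against $\mu$, which is invariant by Proposition \ref{p:flow}:
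\begin{displaymath}
\Bigl|P_tf(x)-\int f\,d\mu\Bigr|\le2e^{-vt}\Bigl(\kappa^{-1}+V(x)+\int V\,d\mu\Bigr).
\end{displaymath}
Since $V$ is comparable to $e^{a|\xi|}$, this is the second assertion. Taking indicator functions gives the first.
\end{proof}

\subsection{Proof of Proposition \ref{p:lyapunov}}\label{s:lyapunov}
Let $r\ge R$ and $q=1-\varepsilon\cos\beta\in[\frac12,\frac32]$. From \eqref{e:V},
\begin{displaymath}
\frac{\partial_rV}V=a,\qquad
\frac{\partial_\beta V}V=-\frac{\varepsilon\sin\beta}q,\qquad
\frac{\partial_\beta^2V}V=-\frac{\varepsilon\cos\beta}q+\frac{2\varepsilon^2\sin^2\beta}{q^2}.
\end{displaymath}
We insert these in \eqref{e:polar}. As $\varepsilon\sigma^2/2=a$, the two terms containing $\cos\beta$ add up to $a\cos\beta\,(1-1/q)=-\varepsilon a\cos^2\beta/q$. Hence
\begin{equation}\label{e:identity}
\frac{LV}V=-\frac\varepsilon q\Bigl[a\cos^2\beta+\Bigl(b(r)-\frac1r-\frac{2a}q\Bigr)\sin^2\beta\Bigr].
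\end{equation}
By A), the coefficient of $\sin^2\beta$ is at least $c-4a\ge a$. So the bracket is at least $a$, and $LV\le-\lambda V$ for $r\ge R$. The function $LV+\lambda V$ is continuous, hence bounded on $D_R\times\mathbb{S}_1$. Thus for some $K>0$,
\begin{displaymath}
LV\le-\lambda V+\lambda K\qquad\text{on }S .
\end{displaymath}
Apply It\^o's formula to $e^{\lambda t}V(X_t)$. Because $|\xi_t|\le|\xi_0|+t$, the stochastic integral has a bounded integrand on each finite time interval, and so has mean zero. Therefore $e^{\lambda t}P_tV\le V+K(e^{\lambda t}-1)$.\qed

\begin{remark}\normalfont
Identity \eqref{e:identity} explains why one need not follow the angle through a whole cycle. The steering never increases $V$, but it has no effect at $\beta=0$ and $\beta=\pi$. At $\beta=0$, the outward motion raises $V$ at relative rate $a$, while the noise lowers it at the larger rate $a/(1-\varepsilon)$. At $\beta=\pi$, the inward motion lowers $V$ at rate $a$, while the noise raises it at the smaller rate $a/(1+\varepsilon)$.

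The exponential moments of return times in \cite[Proposition 3.1]{KSW11} also follow. If $\rho$ is the hitting time of $D_R\times\mathbb{S}_1$, then $e^{\lambda(t\wedge\rho)}V(X_{t\wedge\rho})$ is a supermartingale, so $\mathbb{E}_x[e^{\lambda\rho}]\le V(x)/\inf V$.
\end{remark}

\begin{remark}\normalfont
As in \cite{KSW11}, the drift need not be a gradient. Replace $\nabla\varphi$ by a $C^1$ vector field that equals $b(r)\xi/r$ outside a disc, with $b$ satisfying A). The construction of the process and the proof of \eqref{e:twopoint} are unchanged. Integrating \eqref{e:twopoint} against $P_s(x,dx')$ and using $P_sV\le V+K$ gives
\begin{displaymath}
|P_tf(x)-P_{t+s}f(x)|\le2e^{-vt}\bigl(\kappa^{-1}+2V(x)+K\bigr)\qquad(s\ge0,\ |f|\le V).
\end{displaymath}
So $P_t(x,\cdot)$ converges exponentially fast in total variation. The limit is an invariant distribution, and by \eqref{e:twopoint} it does not depend on $x$. The moving belt of \cite{KSW13,BHM17} is not treated here.
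\end{remark}

\section*{Appendix}
Besides It\^o's formula, Banach's fixed point theorem and basic facts on ordinary differential equations, we have used the following.
\begin{itemize}
\item[1)] \textit{Liouville's theorem.} Let $Y_t$ be a complete time-dependent vector field on $S$ which, together with its spatial derivative, is jointly continuous. If $p>0$ is $C^1$ and $\operatorname{div}(pY_t)=0$ for all $t$, then the flow $\Phi_t$ of $Y_t$ preserves $p\,d\xi\,d\alpha$. Indeed, $p(\Phi_t)\det\Phi_t'$ has time derivative zero.
\item[2)] \textit{Girsanov's theorem} \cite[Section 3.5]{KS91}. If $u$ is bounded and progressively measurable, then $Z=\exp(\int_0^Tu\,dB-\frac12\int_0^Tu^2\,dt)$ has mean one, and $B_t-\int_0^tu_s\,ds$ is a Brownian motion on $[0,T]$ under $Z\,d\mathbb{P}$.
\item[3)] For all $T,s>0$, one has $\mathbb{P}(\sup_{t\le T}|B_t|\le s)>0$.
\item[4)] A map with Lipschitz constant $\Lambda$ between subsets of the plane increases area by a factor of at most $\Lambda^2$.
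\item[5)] \textit{Maximal coupling.} Any two probability measures $\nu,\nu'$ on $S$ are the laws of random variables $\zeta,\zeta'$ with $\mathbb{P}(\zeta\ne\zeta')=\|\nu-\nu'\|_{TV}$.
\end{itemize}

\end{document}
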